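\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\rt}{\tilde r}
\newcommand{\pa}{\partial}

\begin{document}

\title{Existence of Magnetic Stars without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a star made of a perfectly conducting gas, held together by its own gravity and surrounded by vacuum. The known existence theorems for such stars assume axial symmetry. Here no symmetry is imposed. We construct static and slowly rigidly rotating stars whose weak exterior magnetic field has prescribed multipoles up to any given order and an arbitrarily small remainder. In particular, the dipole can make any angle with the rotation axis. As in the work of Jang, Strauss and Wu on differential rotation, the entropy is an unknown that absorbs the curl of a force. Without symmetry it can absorb only part of that curl. We remove the rest by a transport identity along the magnetic field lines, which can be used without loss of derivatives.
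\end{abstract}

\section{Introduction}

\subsection{Magnetic Stars}
Ap stars, magnetic white dwarfs and neutron stars carry long-lived magnetic fields, which are usually modeled as equilibria of ideal magnetohydrodynamics. The dipole is typically tilted away from the rotation axis, and some of the observed fields have no axis of symmetry at all \cite{Mestel,Br}.

Whether the equations have exact equilibria of this kind is an old question. The Lorentz force is highly anisotropic, while pressure and gravity derive from scalars. Grad \cite{Grad} and Parker \cite{Parker} argued, in the absence of gravity, that equilibrium requires symmetry. Galli \cite{Galli} pointed out that no non-axisymmetric magnetostatic equilibrium of a self-gravitating fluid had been found, and he gave evidence against existence in an isothermal model. Glampedakis and Lasky \cite{GL} showed that even in a non-barotropic star a non-axisymmetric field must satisfy a nonlinear constraint. On the other hand, Braithwaite's simulations of stably stratified stars \cite{Br} do settle into non-axisymmetric states.

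In this paper we prove that such equilibria exist if the entropy is allowed to vary. We show moreover that the constraint places no restriction on any finite set of exterior multipoles, apart from their overall size.

\subsection{Magnetic Euler--Poisson Model}
Let $\rho,\mathbf v,s,B$ be the density, velocity, entropy and magnetic field. The pressure is $p=e^s\rho^\gamma$ with $\gamma>1$, and the gravitational potential is $\G\rho=|\cdot|^{-1}*\rho$. In the star $\{\rho>0\}$ the equations are
\begin{align*}
&\rho_t+\nabla\cdot(\rho\mathbf v)=0,\qquad s_t+\mathbf v\cdot\nabla s=0,\qquad B_t=\nabla\times(\mathbf v\times B),\\
&\rho(\mathbf v_t+\mathbf v\cdot\nabla\mathbf v)+\nabla p=\rho\nabla\G\rho+(\nabla\times B)\times B.
\end{align*}
The field has finite energy, is divergence free in $\R^3$, and is curl free outside the star. We look for configurations that turn rigidly about the $x_3$-axis with angular velocity $\omega$, where $\omega=0$ is allowed. The first three equations then hold automatically. With $x_\perp=(x_1,x_2,0)$, what remains is
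\begin{equation}\label{eq:main}
\nabla p=\rho\nabla\big(\G\rho+\tfrac12\omega^2|x_\perp|^2\big)+(\nabla\times B)\times B,\qquad\nabla\cdot B=0\qquad\text{in }\R^3 .
\end{equation}
The entropy is recovered as $s=\log(p/\rho^\gamma)$.

We start from a spherical star of radius one. Let $f\in C^1(\R)$ vanish on $(-\infty,0]$ and be smooth with $f'>0$ on $(0,\infty)$. Put $F(V)=\int_0^Vf$. We assume that $V^0$ is a radial $C^2$ function with
\begin{equation}\label{eq:V0}
V^0=\G f(V^0)+\text{const},\qquad\{V^0>0\}=\{|x|<1\}.
\end{equation}
Then $\rho=f(V^0)$, $p=F(V^0)$ solve \eqref{eq:main} with $B=0$ and $\omega=0$. The Lane--Emden stars, for which $f(V)=V_+^q$ and $1<q<5$, are examples \cite[Chapter IV]{Ch}. We write $r=|x|$ and denote by $\Y_l$ the real spherical harmonics of degree $l$, regarded as functions of $x/r$.

\begin{theorem}\label{thm:1}
Assume \eqref{eq:V0}. Let integers $k\ge2$, $L\ge1$, a number $\delta\in(0,\frac12)$, and arbitrary $y_l\in\Y_l$, $1\le l\le L$, be given. There is $\ep_0>0$ such that for all $0<\ep<\ep_0$ and $|\omega|<\ep_0$, equation \eqref{eq:main} has a solution with the following properties.
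\begin{itemize}
\item $\rho,p\in C^1(\R^3)$ are nonnegative. They are positive on the same set, which is a $C^1$ deformation of the unit ball, and they are $C^k$ there. The center of mass is the origin.
\item $B\in C^k(\R^3)\cap L^2(\R^3)$, and $\nabla\times B$ is supported in $\{r\le\delta\}$, inside the star.
\item For $r\ge\frac12$,
\begin{equation}\label{eq:ext}
\Big|\,\ep^{-1}B+\nabla\sum_{l=1}^Lr^{-l-1}y_l\,\Big|\le\delta\,r^{-L-3}.
\end{equation}
\item $(\rho,p,B)\to(f(V^0),F(V^0),0)$ uniformly as $(\ep,\omega)\to0$.
\item If $f^2<\gamma Ff'$ on $(0,\infty)$, the star is stably stratified in the sense of Schwarzschild: $\nabla s\cdot\nabla p<0$ wherever $\nabla p\neq0$. For Lane--Emden stars the hypothesis reads $\gamma>1+1/q$.
\end{itemize}
\end{theorem}

By \eqref{eq:ext}, the multipoles of degree at most $L$ are exactly $\ep y_1,\dots,\ep y_L$. This has three consequences. First, there are oblique rotators of every obliquity. Second, every decaying vacuum field without monopole on $\{r>a\}$, $a<1$, is a limit of normalized fields $\ep^{-1}B$, uniformly outside the star. Third, {\it there are magnetic stars with no Euclidean symmetry at all}. Indeed, take $y_1=x_1+x_2+x_3$ and $y_2=x_1^2+2x_2^2-3x_3^2$ on $\Sp$. An isometry that preserves $\rho$ and maps $B$ to $\pm B$ fixes the origin and maps $(y_1,y_2)$ to $\pm(y_1,y_2)$, so it is the identity.

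The theorem also has limits. The multipoles above degree $L$ are estimated but not prescribed. The field near the center is much stronger than the field at the surface. We make no claim about dynamical stability, nor about barotropic stars such as those in \cite{Galli}.

\subsection{Related Literature}
Magnetic stars were constructed variationally by Federbush, Luo and Smoller \cite{FLS}, and with slow rotation by Jang, Strauss and Wu \cite{JSW19}. These solutions are axisymmetric. Low and Bogdan \cite{BL,Low} and Neukirch \cite{Neu} found three-dimensional solutions in a {\it given} gravitational potential. Their current is a constant multiple of $B$ plus a current that flows along the equipotential surfaces. We use this ansatz in most of the star; see Lemma \ref{lem:Low}. Within it, Low \cite{Low} reduced the self-gravitating problem to two coupled equations, which he did not solve (see \cite[Section 2.1]{Galli}). The tilted torus fields of \cite{LM,GL} satisfy the equations linearized about a spherical star. Oblique rotators have been studied by formal expansion, for instance in \cite{LJ}. In general they precess, whereas ours turn about a principal axis of inertia.

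Without gravity, Grad's conjecture has recently been disproved by G\'omez-Serrano, Liehr and Taylor \cite{GLT} and by Landreman \cite{Lan}; see also \cite{EPP,dLS}. These are equilibria of a plasma confined in a toroidal domain, and the exterior field of an isolated body does not enter. Confined fields do give a trivial kind of non-axisymmetric star: one can place Gavrilov's compactly supported solution of $(\nabla\times B)\times B=\nabla p$ \cite{Gav} anywhere in a non-magnetic star and add the pressures. The density is then unchanged and the exterior field is zero. {\it As far as we know, Theorem \ref{thm:1} gives the first exact self-gravitating stars whose exterior field is not axisymmetric.}

\subsection{Significance of the Variable Entropy}
Our starting point is the construction by Jang, Strauss and Wu \cite{JSW} of stars with general differential rotation. There the centrifugal force is not a gradient, and its curl is absorbed by an unknown entropy. The entropy is found by transport along characteristics that depend on the solution. With suitable variables, the elliptic part of the problem restores exactly the derivative that the transport loses. The resulting iteration is bounded in a high norm and converges in a low norm.

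We follow this plan for the Lorentz force, but there is a new obstruction. Let $V$ be the sum of the gravitational and centrifugal potentials. Whatever the entropy is, the curl of \eqref{eq:main} gives
\begin{equation}\label{eq:constraint}
\nabla V\cdot\nabla\times\big((\nabla\times B)\times B\big)=0 .
\end{equation}
For radial $V$ this is the constraint of \cite{GL}. Its analogue in \cite{JSW} holds by symmetry. We satisfy it by transporting along the field lines. Buoyancy acts only in the direction of $\nabla V$, but a suitable current carries that force to other points of the same field line, where it arrives with a different direction. For a generic field all directions arise in this way. Iterations that integrate along field lines go back to Grad and Rubin \cite{GR} and Lortz \cite{Lo}.

Throughout the paper $k\ge2$ and $\beta\in(0,1)$ are fixed, and $\|\cdot\|_{j,\beta}$ is the $C^{j,\beta}$ norm. We put $D_a=\{r<a\}$, $\la_l=l(l+1)$ and $\ka_l=\sqrt{\la_l}$. Vector fields act on functions as derivatives, and $\Omega_j=\mathbf e_j\times x$ are the rotation fields. To a vector field $B$ we associate the one-form $B^\flat$ and the two-form $\hat B=\iota_B(dx_1\wedge dx_2\wedge dx_3)$. The current is then $dB^\flat$ and the Lorentz force is $\iota_B\,dB^\flat$.

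\section{Reformulation}

\subsection{Reduction to Admissible Forces}
We write the magnetic field as $\ep B$. Suppose that
\begin{equation}\label{eq:adm}
\ep^2(\nabla\times B)\times B=\nabla p_1-\sigma\nabla V
\end{equation}
for some functions $p_1$ and $\sigma$. We call such a force {\it admissible}. Then $\rho=f(V)+\sigma$ and $p=F(V)+p_1$ satisfy the force balance in \eqref{eq:main}, provided that $V-\G\rho-\frac12\omega^2|x_\perp|^2$ is constant. A current parallel to $B$ exerts no force. The following form of Low's observation \cite{Low} gives further currents with admissible force, once $\rt$ is taken to be a function of $V$.

\begin{lemma}\label{lem:Low}
Let $B\in C^{k,\beta}$, $\rt\in C^{k+1,\beta}$ and $W=B\cdot\nabla\rt$. For a smooth function $G(W,r)$, let $Q(W,r)=\int_0^WvG_W(v,r)\,dv$. Then, with $G$, $Q$ and their derivatives evaluated at $(W,\rt)$,
\[
\iota_B\,d(G\,d\rt)=-dQ+\big(B\cdot\nabla G-WG_r+Q_r\big)\,d\rt .
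\]
Here $Q\in C^{k,\beta}$, and the coefficient of $d\rt$ belongs to $C^{k-1,\beta}$.
\end{lemma}
\begin{proof}
The left side is $(B\cdot\nabla G)\,d\rt-W\,dG$, and $W\,dG=dQ+(WG_r-Q_r)\,d\rt$.
\end{proof}

\subsection{The Gravitational Equation}
It is convenient to keep the currents in $\overline{D_2}$ and to enlarge the star. For $R\ge4$ let
\[
V^R(x)=V^0(x/R),\qquad f_R=R^{-2}f,\qquad F_R=R^{-2}F.
\]
Then $V^R-\G f_R(V^R)$ is constant. The function $V^R$ is smooth in $D_R$, its radial derivative $(V^R)'$ is negative for $r>0$, and $(V^R)''(0)<0$. On $\overline{D_{2R}}$ we consider
\begin{equation}\label{eq:grav}
\begin{gathered}
V=\G\rho+\tfrac12\omega^2|x_\perp|^2+a_0+a\cdot x,\qquad\rho=f_R(V)+\sigma,\\
V(0)=V^R(0),\qquad\int\rho\,x\,dx=0,
\end{gathered}
\end{equation}
where $\rho$ is extended by zero. The artificial force $a\in\R^3$ will be shown to vanish at the end.

\begin{lemma}\label{lem:grav}
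Let $\omega$ be small, and let $\sigma$ be a small continuous function supported in $\overline{D_2}$. Then \eqref{eq:grav} has a unique solution $(V,a_0,a)\in C^0(\overline{D_{2R}})\times\R\times\R^3$ near the spherical one, and it is a $C^1$ function of $(\omega,\sigma)$. If $\sigma$ is measured in $C^{k-1,\beta}$, then $V$ depends continuously on $(\omega,\sigma)$ in $C^1(\overline{D_{2R}})\cap C^{k+1,\beta}(\overline{D_3})$. Moreover, for $i=1,2$ and $(\omega,\sigma)\to0$,
\begin{equation}\label{eq:inertia}
\int\rho\,x_ix_3\,dx=\int\sigma\,\zeta(r/R)\,x_ix_3\,dx+o(\|\sigma\|_\infty),
\end{equation}
where $\zeta$ is a smooth even function on $(-1,1)$, independent of $R$, with $\zeta(0)\ne0$.
\end{lemma}
\begin{proof}
Abbreviate $f_R'(V^R)$ by $f'$. The linearization of \eqref{eq:grav} is a compact perturbation of the identity. An element $(v,a_0,a)$ of its kernel satisfies
\[
v=\G(f'v)+a_0+a\cdot x,\qquad v(0)=0,\qquad\int f'v\,x\,dx=0 .
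\]
In particular $\Delta v+4\pi f'v=0$. We expand in spherical harmonics. In degree $l$, the regular solutions of the radial equation are the multiples of one solution, which behaves like $r^l$ at the origin. Hence the radial part of $v$ vanishes and $a_0=0$. Since $\nabla V^R=\G(f'\nabla V^R)$, the part of degree one is $c\cdot\nabla V^R$ for some $c\in\R^3$, and $a=0$. The last constraint becomes $c\int f_R(V^R)=0$, so $c=0$.

In degree $l$ the kernel of $\G$ is $\frac{4\pi}{2l+1}r_<^lr_>^{-l-1}$. For $l\ge2$ this is at most $\frac35$ of the kernel in degree one. A radial coefficient $v_l$ of $v$ satisfies $|v_l|\le C|(V^R)'|$ for some least constant $C$. The integral equation gives $C\le\frac35C$, so $v_l=0$. The implicit function theorem now applies. The higher regularity follows from potential estimates, because $V>0$ on a neighborhood of $\overline{D_3}$.

For $\sigma=0$ the solution is even in $x_3$, by uniqueness, and the left side of \eqref{eq:inertia} vanishes. So we only need its $\sigma$-derivative at $(0,0)$. By the preceding argument, $\Psi-\G(f'\Psi)=x_ix_3$ has a unique solution of degree two. By scaling, $\Psi=\zeta(r/R)x_ix_3$. It is a nonzero regular solution of $\Delta\Psi+4\pi f'\Psi=0$, whence $\zeta(0)\ne0$. The linearized density is $\dot\rho=\sigma+f'v$, where $v-\G\dot\rho$ is affine and hence orthogonal to $f'\Psi$. Therefore
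$\int\dot\rho\,x_ix_3=\int\Psi(\dot\rho-f'\G\dot\rho)=\int\Psi\sigma$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:2}
Let $L\ge1$. There are $\delta_0,K,R_0>0$ with the following property. Let $R\ge R_0$, let $y=\sum_{l=1}^Ly_l$ with $y_l\in\Y_l$ and $|y|\le\delta_0$, and let $\ep>0$ and $\omega$ be sufficiently small, depending on $R$. Then there are $\sigma$, $p_1$ and a divergence-free $B\in L^2(\R^3)$ such that the solution of \eqref{eq:grav} has $a=0$ and satisfies \eqref{eq:adm}. The supports of $\sigma$, $p_1$ and $\nabla\times B$ lie in $\overline{D_2}$, and
\begin{gather}
\|\sigma\|_{k-1,\beta}+\|p_1\|_{k,\beta}\le C(R)\ep^2,\qquad\|B\|_{k,\beta}\le K,\label{eq:bounds}\\
\Big|B+\nabla\sum_{l=1}^Ll\,r^{-l-1}y_l\Big|\le Kr^{-L-3}\qquad\text{for }r\ge3.\label{eq:ext2}
\end{gather}
On a fixed ball about the origin, $\sigma=0$ and $p_1$ is constant.
\end{theorem}

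{\it Theorem \ref{thm:1} follows because $\delta_0$ and $K$ do not depend on $R$.}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Apply Theorem \ref{thm:2} with $k+1$ in place of $k$ and with $l^{-1}R^{l-L-1/2}y_l$ in place of $y_l$. This is permitted for large $R$. Put $p=F_R(V)+p_1$, extended by zero. Then $(\rho,p,\ep B)$ solves \eqref{eq:main}. So does $(R^2\rho,R^2p,R\ep B)(Rx)$, with angular velocity $R\omega$. By \eqref{eq:ext2}, the rescaled field satisfies \eqref{eq:ext} with amplitude $\ep R^{-L-3/2}$ and with $KR^{-1/2}$ in place of $\delta$. We fix $R$ so large that $KR^{-1/2}\le\delta$ and $3/R\le\delta$.

We check the other statements before rescaling. Regularity, positivity, convergence and the shape of the star follow from \eqref{eq:bounds} and Lemma \ref{lem:grav}. The hypothesis $f^2<\gamma Ff'$ says that $\log F-\gamma\log f$ has negative derivative. Outside $D_2$ and near the origin, $p$ and $s$ are functions of $V$, with $dp/dV>0$ and $ds/dV<0$ for small $\ep$. On the remaining compact shell, $(\rho,p)$ is $C^1$ close to the spherical solution, for which $\nabla s\cdot\nabla p<0$.
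\end{proof}

\subsection{Iteration Scheme and Its Difficulties}
The constraint \eqref{eq:constraint} is homogeneous in $B$, and the star has to generate its own field. So the weakness of the field does not make the magnetic problem perturbative. We create a small parameter as follows. In the core $D_1$ the current is $\alpha B$, with $\alpha$ constant, plus a current as in Lemma \ref{lem:Low} with $G$ linear in $W$. This is a linear elliptic equation for $B$, which we tune to have many solutions. The current $\alpha B$ must be switched off before the surface is reached, and this produces a force that is not admissible. We switch it off in a layer of thickness $h$, where we choose $G$ so that $B$ varies on the scale $h$. After stretching, the layer is a piece of the cylinder $\Sp\times\R$, the field is nearly harmonic there, and the unwanted force has size $O(h)$.

That force is cancelled by transport. If $B\in C^{k,\beta}$, its flow is in $C^{k,\beta}$, and the correcting current and density are in $C^{k-1,\beta}$. The elliptic equations return $B\in C^{k,\beta}$ and $V\in C^{k+1,\beta}$, so the scheme closes with nothing to spare. As in \cite{JSW}, the iteration map is bounded in these norms, but we have continuity only in weaker ones. This is enough for Schauder's theorem.

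\subsection{Outline of Paper}
Section \ref{sec:transport} contains the transport estimates. In Section \ref{sec:linear} we construct the linear operator, invert it uniformly in $h$ up to finitely many solvability conditions, and choose the field about which we perturb. The iteration map is defined in Section \ref{sec:map}. In Section \ref{sec:exist} we find a fixed point and remove the artificial terms by means of the balance of force and torque.

\section{Transport Estimates}\label{sec:transport}

We work on $\Sp\times\R$ with the product metric. From now on $t$ is the coordinate along $\R$ and $s$ is a flow parameter. Let $\Sigma_a=\{|t|\le a\}$. For $N>L$ put
\[
\Y=\bigoplus_{1\le l\le N}\Y_l,\qquad\Y'=\bigoplus_{L<l\le N}\Y_l .
\]
To $Y=\sum Y_l\in\Y$ we associate
\begin{equation}\label{eq:bY}
\begin{gathered}
\Phi_Y=-\sum\ka_l\sinh(\ka_l(3-t))\,Y_l,\qquad b_Y=\nabla\Phi_Y,\\
u_Y=\pa_t\Phi_Y=\sum\la_l\cosh(\ka_l(3-t))\,Y_l .
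\end{gathered}
\end{equation}
The function $\Phi_Y$ is harmonic. For a smooth vector field $b$, let $W_0=t$ and $W_{j+1}=bW_j$. We call $b$ {\it spanning} if $dW_0,\dots,dW_4$ span the cotangent space of the cylinder at every point of $\{t=0\}$.

\subsection{Spanning Fields}

\begin{lemma}\label{lem:span}
If $N$ is large, then $b_Y$ is spanning for almost every $Y\in\Y'$.
\end{lemma}
\begin{proof}
{\it Step 1: the $\Phi_Y$ realize all harmonic jets.} Fix $x_0\in\{t=0\}$. Let $\nu$ be a distribution supported at $x_0$ that annihilates $\Phi_Y$ for all $Y\in\Y_l$ and all $l>L$. Solve $\Delta v=\nu$ in $\Sigma_3$ with $v=0$ on the boundary. By Green's formula, $\pa_tv|_{t=-3}$ contains only harmonics of degree at most $L$. So there is a finite sum $\tilde v$ of separated harmonic functions with the same Cauchy data as $v$ on $\{t=-3\}$. By unique continuation, $v-\tilde v$ is supported at $x_0$. Hence $\nu=\Delta(v-\tilde v)$ annihilates every function that is harmonic near $x_0$.

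It follows that, for large $N$, every $5$-jet at $x_0$ of a harmonic function is the jet of some $\Phi_Y$ with $Y\in\Y'$. By rotation invariance, the same $N$ works for all $x_0\in\{t=0\}$.

{\it Step 2: transversality.} Let $\xi$ be a unit vector tangent to $\{t=0\}$ at $x_0$, and suppose that $b=b_Y(x_0)\ne0$. For $1\le j\le4$,
\[
\xi W_j=\nabla^{j+1}\Phi_Y(\xi,b,\dots,b,\pa_t)+\text{a function of the $j$-jet of }\Phi_Y .
\]
By the Cauchy--Kovalevskaya theorem, each homogeneous harmonic polynomial of degree $j+1$ on the tangent space is the leading Taylor term of a local harmonic function. The operator $\pa_\xi\pa_b^{j-1}\pa_t$ does not annihilate all these polynomials. Indeed, its symbol is a product of linear forms, and so is not divisible by the symbol of the Laplacian in three variables. By Step 1 we can therefore vary $\xi W_j$ while keeping the $j$-jet fixed. Thus $Y\mapsto(\xi W_1,\dots,\xi W_4)$ is a submersion.

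Consequently, the triples $(Y,x_0,\xi)$ with $b\ne0$ and $\xi W_1=\dots=\xi W_4=0$ form a manifold of dimension $\dim\Y'+3-4$. Likewise, the pairs $(Y,x_0)$ with $b=0$ form a manifold of dimension $\dim\Y'+2-3$. Both project to null sets in $\Y'$, and $b_Y$ is spanning off these sets.
\end{proof}

\subsection{Transport along the Field Lines}
We need primitives that gain a derivative and keep the support.

\begin{lemma}\label{lem:Pi}
For each $a>0$ there is a linear operator $\Pi_a$ from closed $C^{k-1,\beta}$ two-forms supported in $\Sigma_a$ to $C^{k,\beta}$ one-forms supported in $\Sigma_a$, such that $d\Pi_a\Xi=\Xi$. The same operator is bounded for every $\beta\in(0,1)$.
\end{lemma}
\begin{proof}
Identify the cylinder with $\R^3\setminus\{0\}$ by $|x|=e^t$. The Biot--Savart law gives a $C^{k,\beta}$ one-form $H$ with $dH=\Xi$. Both components of $\R^3\setminus\Sigma_a$ are simply connected. So $H=dv$ on them, where $v$ is $C^{k+1,\beta}$ up to the boundary and is normalized to vanish at a fixed point of each component. Extend $v$ across $\Sigma_a$ by higher order reflection and a cutoff, and put $\Pi_a\Xi=H-dv$.
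\end{proof}

The next proposition is the main tool of the paper. It says that every force equals the force of a compactly supported current, up to a pressure term and a buoyancy term.

\begin{prop}\label{prop:transport}
Let $b$ be smooth and spanning. There are $t_0\in(0,\frac14)$ and $\eta,C>0$ with the following property. Let $X$ be a vector field and $\tau$ a function on $\Sigma_2$ with
\[
\|X-b\|_{k,\beta}+\|\tau-t\|_{k,\beta}\le\eta,
\]
and let $\Theta$ be a $C^{k,\beta}$ one-form supported in $\Sigma_{t_0}$. Then there are a one-form $H$ and functions $p_0,\psi_0$ such that
\begin{gather}
\iota_X\,dH=\Theta+dp_0+\psi_0\,d\tau,\label{eq:transport}\\
\|H\|_{k,\beta}+\|p_0\|_{k,\beta}+\|\psi_0\|_{k,\beta}\le C\|\Theta\|_{k,\beta}.\notag
\end{gather}
The supports of $H$, $dp_0$ and $\psi_0$ lie in $\Sigma_1$, and $p_0=0$ for $t\ge1$. If a sequence of such data $(X,\tau,\Theta)$ is bounded in $C^{k,\beta}$ and converges uniformly, then $(H,p_0,\psi_0)$ converges uniformly to the triple associated with the limit.
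\end{prop}
\begin{proof}
{\it Step 1: a frame.} Let $\phi^0_s$ and $\phi_s$ be the flows of $b$ and $X$. Choose $s_0>0$ so that, for $\eta\le1$ and $|s|\le s_0$, both flows change $t$ by less than $\frac14$ on $\Sigma_1$. The covector $dW_j$ is the $j$th $s$-derivative of $d(t\circ\phi^0_s)$ at $s=0$. Hence the covectors $d(t\circ\phi_s^0)$, $|s|\le s_0$, span at each point of $\{t=0\}$. By compactness, finitely many of them, with parameters $s_j$, span on some $\Sigma_{t_0}$. So there are smooth vector fields $\xi_j$ on $\Sigma_{t_0}$ such that every one-form $\Gamma$ satisfies
\begin{equation}\label{eq:frame}
\Gamma=\sum_j\Gamma(\xi_j)\,d(t\circ\phi^0_{s_j}).
\end{equation}

{\it Step 2: decomposition of $\Theta$.} The maps $\phi^0_{-s}\circ\phi_s$ form the flow of the time dependent field $(\phi_s^0)^*(X-b)$, whose $C^{k,\beta}$ norm is $O(\eta)$. By Gronwall's inequality they are within $O(\eta)$ of the identity in $C^{k,\beta}$. Since $t\circ\phi_s^0$ is smooth, the functions
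\[
E_j=\tau\circ\phi_{s_j}-t\circ\phi^0_{s_j}
\]
satisfy $\|E_j\|_{k,\beta}\le C\eta$ on $\Sigma_{t_0}$.

A pointwise expansion of $\Theta$ in the covectors $d(\tau\circ\phi_{s_j})$ would have coefficients only in $C^{k-1,\beta}$. We avoid this loss by expanding modulo exact forms. Consider the linear system
\begin{equation}\label{eq:cj}
c_j=\Big[\Theta-\Pi_{t_0}\sum_idc_i\wedge dE_i\Big](\xi_j)
\end{equation}
for $C^{k,\beta}$ functions supported in $\Sigma_{t_0}$. By Lemma \ref{lem:Pi} it is a contraction for small $\eta$. So it has a unique solution, and $\|c_j\|_{k,\beta}\le C\|\Theta\|_{k,\beta}$. By \eqref{eq:frame},
\begin{equation}\label{eq:decomp}
\sum c_j\,d(\tau\circ\phi_{s_j})-\Theta=\sum c_j\,dE_j-\Pi_{t_0}d\Big(\sum c_j\,dE_j\Big).
\end{equation}
The right side is closed and supported in $\Sigma_{t_0}$. It therefore equals $dv$, with $v=0$ for $t\ge t_0$.

{\it Step 3: integration along the flow.} Define
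\[
\tilde H=\sum_j\int_0^{s_j}\phi_{-s}^*\big[c_j\,d(\tau\circ\phi_{s_j})\big]\,ds
=\sum_j\int_0^{s_j}(c_j\circ\phi_{-s})\,d(\tau\circ\phi_{s_j-s})\,ds .
\]
This form is supported in $\Sigma_{1/2}$ and belongs to $C^{k-1,\beta}$. The same is true of
\[
d\tilde H=\sum_j\int_0^{s_j}d(c_j\circ\phi_{-s})\wedge d(\tau\circ\phi_{s_j-s})\,ds .
\]
The Lie derivative along $X$ of the integrand of $\tilde H$ is minus its $s$-derivative. Cartan's formula thus gives
\[
\iota_X\,d\tilde H+d\big(\tilde H(X)\big)=\sum c_j\,d(\tau\circ\phi_{s_j})-\sum(c_j\circ\phi_{-s_j})\,d\tau .
\]
Together with \eqref{eq:decomp}, this is \eqref{eq:transport} with
\[
H=\Pi_1d\tilde H,\qquad p_0=v-\tilde H(X),\qquad\psi_0=-\sum c_j\circ\phi_{-s_j}.
\]
The bounds on $H$ and $\psi_0$ are clear from these formulas. Equation \eqref{eq:transport} then bounds $dp_0$ in $C^{k-1,\beta}$.

{\it Step 4: continuity.} Along a sequence as in the statement, the data and the flows converge in $C^{k,\beta'}$ for each $\beta'<\beta$, by interpolation. The $c_j$ are precompact in that space. Every limit point lies in $C^{k,\beta}$ and solves the limiting system \eqref{eq:cj}, so the $c_j$ converge. We can now pass to the limit in the formulas of Step 3.
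\end{proof}

\section{The Linear Problem}\label{sec:linear}

Let $d_S$, $\Delta_S$, $*$ and $dA$ be the exterior derivative, Laplacian, Hodge star and area form of $\Sp$. A divergence-free field on $\R^3$ has unique poloidal and toroidal potentials $P,T$, with zero mean on each sphere, such that
\begin{equation}\label{eq:PT}
\begin{gathered}
\hat B=[P,T]:=d(T\,dr-*d_SP),\\
B^\flat=-r^{-2}\Delta_SP\,dr+d_SP_r-*d_ST .
\end{gathered}
\end{equation}
Here $P=P_B=(-\Delta_S)^{-1}(r^2B\cdot\nabla r)$. The operator $d_S\Delta_S^{-1}$ has an integrable kernel and commutes with rotations and with $\pa_r$. So it is bounded on the H\"older and Sobolev spaces of a spherical shell, and on those of $\Sigma_a$. In terms of the coefficients in an orthonormal basis of spherical harmonics,
\begin{equation}\label{eq:energy}
\int|B|^2dx=\sum\la_l\int\big(P_r^2+\la_lr^{-2}P^2+T^2\big)\,dr .
\end{equation}

Let $w(r)>0$ be smooth and equal to $r^{-2}$ for small and for large $r$. Put $m(r)=r^2w(r)-1$. Given a constant $\alpha$ and a radial cutoff $\chi$, define
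\begin{equation}\label{eq:L}
\LL B=d\big(B^\flat+m(r)(B\cdot\nabla r)\,dr\big)-\alpha\chi\hat B+\alpha\,d\chi\wedge*d_SP_B .
\end{equation}
The last two terms add up to $-[\alpha\chi P,\alpha\chi T]$. From \eqref{eq:PT} we obtain
\begin{equation}\label{eq:LPT}
\LL B=[\,T-\alpha\chi P,\ -P_{rr}-w\Delta_SP-\alpha\chi T\,].
\end{equation}
We will choose $\alpha$ and $w$ so that every degree $l\le N$ contributes to the kernel of $\LL$.

\subsection{The Core}

\begin{lemma}\label{lem:core}
Let $N\ge3$. There are $\alpha,c,r_0>0$ and smooth functions $w^z$ on $(0,1]$, depending continuously on a small parameter $z\in\R^N$, with the following properties.
\begin{itemize}
\item[(i)] $\la_{N+1}w^z\ge(1+c)\alpha^2$. Also $w^z=r^{-2}$ on $(0,2r_0]$, and near $r=1$ the function $w^z$ is a constant independent of $z$.
\item[(ii)] For $1\le l\le N$, the equation $g''+(\alpha^2-\la_lw^z)g=0$ has a solution $g_l^z$ that is $O(r^{l+1})$ at the origin, with $g_l^z(1)=z_l$ and $(g_l^z)'(1)=1$.
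\item[(iii)] For $g=g_N^0$ we have $2\int_0^1(g'^2+\la_Nr^{-2}g^2)\,dr<\alpha^2\int_0^1g^2\,dr$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $w_*\in(1/\la_{N+1},1/\la_N)$ so that the numbers $\nu_l=\sqrt{1-\la_lw_*}$, $l\le N$, are rationally independent. Only countably many values are excluded. Indeed, a nontrivial linear combination of the $\nu_l$ is analytic in $w_*$, and it is not identically zero because its terms have different branch points.

In the variable $x=\alpha r$, with $w=\alpha^2\tilde w$, the equation reads $g''+(1-\la_l\tilde w)g=0$. Fix a smooth $\tilde w\ge w_*$ that equals $x^{-2}$ for $x\le\frac12$ and $w_*$ for $x\ge1$. For $x\ge1$ the regular solution is a multiple of $\sin(\nu_l(x-\alpha)+\varphi_l)$, where $\varphi_l-\nu_l\alpha$ is independent of $\alpha$. By Kronecker's theorem, there is a sequence $\alpha\to\infty$ along which $\varphi=(\varphi_1,\dots,\varphi_N)\to0$ modulo $2\pi$.

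The functions $\sin^2(\nu_lx)$ are linearly independent on $(-1,0)$. So there are $v_j\in C_c^\infty(-1,0)$ with $\la_l\nu_l^{-2}\int v_j\sin^2(\nu_lx)\,dx=\delta_{jl}$. Add $\sum e_jv_j(x-\alpha)$ to $\tilde w$, and let $\Gamma_l(\varphi,e)$ be the resulting value of $g/g'$ at $x=\alpha$. The map $\Gamma$ is smooth near $(0,0)$ and does not depend on $\alpha$. We have $\Gamma(0,0)=0$, and the Wronskian identity gives $\pa_e\Gamma(0,0)=-I$. For large $\alpha$ in our sequence and small $z$, we can therefore solve $\Gamma(\varphi,e)=\alpha z$ for a small $e$. This proves (i) and (ii).

As $\alpha\to\infty$, the quotient of $\int_0^\alpha(g'^2+\la_Nx^{-2}g^2)\,dx$ by $\int_0^\alpha g^2dx$ tends to $\nu_N^2$. Since $\nu_N^2<2/(N+2)<\frac12$, (iii) holds for large $\alpha$.
\end{proof}

For $Y\in\Y$, let $B_Y^c$ be the field that vanishes outside $D_1$ and is given in $D_1$ by the potentials $P=-\sum\ka_l\sinh(6\ka_l)\,g_l^0Y_l$ and $T=\alpha P$. Define the symmetric matrix
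\[
S(Y)=\int B^c_Y\otimes B^c_Y\,dx .
\]
It is quadratic in $Y$ and equivariant under rotations. If $0\ne Y\in\Y_N$ depends only on $x_3$, then the toroidal part of $B_Y^c$ has no $x_3$-component. So (iii) and \eqref{eq:energy} give
\begin{equation}\label{eq:aniso}
S_{33}(Y)<\tfrac13\operatorname{tr}S(Y).
\end{equation}

\subsection{The Layer}
For small $h>0$ we introduce the coordinate $t=t(r)$ by
\[
r=1+h^2+h(t+3).
\]
This identifies $\Sigma_3$ with a thin shell just outside $D_1$. {\it Norms on $\Sigma_a$ always refer to the product metric.} Let $\chi(t)$ be a fixed smooth function with values in $[0,1]$, equal to $1$ for $t\le-\frac14$ and to $0$ for $t\ge\frac14$. We set
\[
w=w^z\ \text{ for }r\le1,\qquad w=h^{-2}\ \text{ on }\Sigma_3,\qquad w=r^{-2}\ \text{ for }r\ge1+6h+2h^2 .
\]
On the two gaps of length $h^2$ we interpolate smoothly, with $w^z(1)\le w\le h^{-2}$ on the inner gap and $\frac12\le w\le h^{-2}$ on the outer one. Then $m$ is supported in the interior of
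\[
A=\{r_0\le r\le2\}.
\]
If $X=hB$ is regarded as a vector field on the cylinder, \eqref{eq:PT} says that $r^2X$ is dual, in the product metric, to
\begin{equation}\label{eq:X}
-\Delta_SP\,dt+d_SP_t-h*d_ST .
\end{equation}

\begin{lemma}\label{lem:kernel}
For small $h$ one can choose $z=O(h)$ so that there are smooth divergence-free fields $B_Y$, linear in $Y\in\Y$, with $\LL B_Y=0$ and
\[
B_Y=-\nabla\sum l\,r^{-l-1}Y_l\qquad\text{for }r\ge2 .
\]
As $h\to0$, we have $hB_Y\to b_Y$ in $C^\infty(\Sigma_3)$ and $hB_Y\to B^c_Y$ in $L^2(\R^3)$.
\end{lemma}
\begin{proof}
For $l\le N$, let $g_l$ be the solution of $g''+(\alpha^2\chi^2-\la_lw)g=0$ that equals $r^{-l}$ for large $r$. On $r\ge1$ it does not depend on $z$. Across each gap the vector $(g_l,hg_l')$ changes by $O(h)$. So it equals $(1,0)+O(h)$ at $t=3$. In the layer, $\pa_t^2g_l=(\la_l-h^2\alpha^2\chi^2)g_l$. Hence $g_l\to\cosh(\ka_l(3-t))$ in $C^\infty([-3,3])$, and
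\[
(g_l,hg_l')|_{r=1}\to(\cosh6\ka_l,\,-\ka_l\sinh6\ka_l).
\]
Take $z_l=g_l(1)/g_l'(1)$. Then $g_l=g_l'(1)g_l^z$ on $(0,1]$.

Define $\hat B_Y=[P,\alpha\chi P]$ with $P=\sum g_lY_l$. Near the origin $g_l$ is a multiple of $rj_l(\alpha r)$, where $j_l$ is the spherical Bessel function, so $B_Y$ is smooth. The assertions follow from \eqref{eq:PT}, \eqref{eq:LPT}, \eqref{eq:X} and \eqref{eq:energy}. For the last one, note that the energy of $B_Y$ in $\{r>1\}$ is $O(h^{-1})$.
\end{proof}

We measure perturbations of $B_Y$ in the norm
\[
|B|_h=\|hB\|_{C^{k,\beta}(\Sigma_2)}+h\|B\|_{L^2(\R^3)} .
\]
Constants written $C$ are independent of $h$, while $C_h$ may depend on $h$.

\begin{prop}\label{prop:inverse}
Let $h$ be small. Let $H$ be a $C^{k,\beta}$ one-form supported in $A$ such that
\begin{equation}\label{eq:solv}
\int H\wedge\hat B_Z=0\qquad\text{for all }Z\in\Y .
\end{equation}
Then $\LL B=h^{-1}dH$ has a divergence-free solution $B=\T H$, linear in $H$. In $\{r>2\}$ it is curl free and has no multipoles of degree $l\le N$. It satisfies
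\begin{equation}\label{eq:Th}
\|\T H\|_{L^2}\le C_h\|H\|_{L^2},\qquad\|\T H\|_{C^{k,\beta}(\R^3)}\le C_h\|H\|_{C^{k,\beta}(A)} .
\end{equation}
If $H$ is supported in $\Sigma_1$, then
\begin{equation}\label{eq:Tunif}
|\T H|_h\le C\|H\|_{C^{k,\beta}(\Sigma_1)} .
\end{equation}
\end{prop}
\begin{proof}
Write $H=H_0\,dt+d_SH_1-*d_SH_2$. The spherical means of the $H_i$ contribute neither to $dH$ nor to \eqref{eq:solv}, so we discard them. Then $dH=[H_2,h^{-1}(H_0-\pa_tH_1)]$. By \eqref{eq:LPT}, the coefficients of a normalized harmonic $Z\in\Y_l$ must satisfy $T=\alpha\chi P+h^{-1}H_2$ and
\begin{equation}\label{eq:ode}
-P_{rr}+(\la_lw-\alpha^2\chi^2)P=h^{-2}(H_0-\pa_tH_1+h\alpha\chi H_2).
\end{equation}

{\it Step 1: $l\le N$.} We take the solution that vanishes for $r\ge2$. We have
\[
\int H\wedge\hat B_Z=\la_l\int(H_0-\pa_tH_1+h\alpha\chi H_2)\,g_l\,dt .
\]
So \eqref{eq:solv} says that the Wronskian of $P$ and $g_l$ vanishes below the support of $H$. There $P$ is a multiple of $g_l$, and hence regular. If $H$ is supported in $\Sigma_1$, then \eqref{eq:ode} is a first order system in $t$ for $(P,P_t-H_1)$, with coefficients bounded on $[-3,3]$ uniformly in $h$. The $H^1(-3,3)$ norm of $P$ and the multiple of $g_l$ are therefore at most $C\|H\|_{L^2(\Sigma_1)}$. By Lemma \ref{lem:kernel}, these finitely many components satisfy
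\begin{equation}\label{eq:L2}
\|hB\|_{L^2(\Sigma_3)}+h\|B\|_{L^2(\R^3)}\le C\|H\|_{L^2(\Sigma_1)} .
\end{equation}

{\it Step 2: $l>N$.} By Lemma \ref{lem:core}(i) and the choice of $w$, we have $\la_lw-\alpha^2\chi^2\ge\la_lw/C$ and $w\ge r^{-2}/C$. So \eqref{eq:ode} has a unique solution with finite energy
\[
\mathcal E=\int_0^\infty\big(P_r^2+(\la_lw-\alpha^2\chi^2)P^2\big)\,dr .
\]
It is a multiple of $rj_l(\alpha r)$ near the origin and of $r^{-l}$ for $r>2$. If $H$ is supported in $\Sigma_1$, testing with $P$ gives
\[
\frac1C\int_{-3}^3(P_t^2+\la_lP^2)\,dt\le h\mathcal E=\int_{-1}^1(H_0P+H_1P_t+h\alpha\chi H_2P)\,dt .
\]
Thus $h\la_l\mathcal E\le C\int(H_0^2+\la_lH_1^2+\la_lH_2^2)\,dt$. We sum over all harmonics and use \eqref{eq:energy} and \eqref{eq:X}. This yields \eqref{eq:L2} for the whole field. For general $H$, the same two steps give the first bound in \eqref{eq:Th}.

{\it Step 3: regularity.} Since $1+m>0$, the equations $\LL B=h^{-1}dH$ and $\nabla\cdot B=0$ form an elliptic div-curl system with smooth coefficients. The last two terms in \eqref{eq:L} are bounded operators on Sobolev and H\"older spaces. Starting from $L^2$, interior regularity gives the second bound in \eqref{eq:Th}.

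In the layer, $r^2X$ is divergence free for the product metric. Because $w=h^{-2}$ there, the one-form \eqref{eq:X} equals $h(B^\flat+m(B\cdot\nabla r)dr)$. Its exterior derivative is therefore
\[
h\alpha\chi\hat B-h\alpha\,d\chi\wedge*d_SP_B+dH,\qquad\text{where }\hat B=\iota_{r^2X}(dt\wedge dA).
\]
The interior Schauder estimate on the fixed cylinder gives
\[
\|X\|_{C^{k,\beta}(\Sigma_2)}\le C\big(\|X\|_{L^2(\Sigma_3)}+h\|X\|_{C^{k,\beta}(\Sigma_1)}+\|H\|_{C^{k,\beta}(\Sigma_1)}\big)
\]
when $H$ is supported in $\Sigma_1$. We absorb the middle term and use \eqref{eq:L2} to get \eqref{eq:Tunif}.
\end{proof}

\subsection{The Solvability Conditions}
We will satisfy \eqref{eq:solv} by adding currents of the type in Lemma \ref{lem:Low}. As $h\to0$, this leads to the linear functionals
\[
\Lambda_{Y,G}(Z)=\int G(u_Y,t)\,u_Z\,dt\,dA,\qquad Z\in\Y,
\]
where $G(u,t)=u^j\vartheta(t)$ with $j\ge0$ and $\vartheta\in C_c^\infty(-\frac12,\frac12)$. By rotation invariance, all of them vanish on the vectors $\Omega_iY$. We show that generically there is no other degeneracy. Let $\mathsf d=\dim\Y$.

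\begin{lemma}\label{lem:rigid}
If $N$ is large, there are $G_1,\dots,G_{\mathsf d-3}$ of the above form such that, for almost every $Y\in\Y'$, the functionals $\Lambda_{Y,G_i}$ are independent and the vectors $\Omega_1Y,\Omega_2Y,\Omega_3Y$ are a basis of their common kernel.
\end{lemma}
\begin{proof}
Independence of the functionals, and of the three vectors, is expressed by the nonvanishing of polynomials in $Y$. So it suffices to find one $Y\in\Y'$ such that the $\Omega_iY$ are independent and span the common kernel of all the $\Lambda_{Y,G}$.

{\it Step 1: choice of $Y$.} For large $N$ there are seven odd primes $l_1,\dots,l_7$ in $(\frac{N+1}2,N]$, all larger than $L$. We take $Y=\sum Y_{l_i}$. Let $Y_{l_1}=P_{l_1}(x_3)$ be the Legendre polynomial, and let $Y_{l_2}=\operatorname{Re}(x_1+\mathrm ix_2)^{l_2}$. For odd $l$, the space $\Y_l$ separates the points of $\Sp$, and no nonzero tangent vector annihilates it. Pairs of points form a manifold of dimension four, and unit tangent vectors form one of dimension three. Hence, for almost every choice of the other five components,
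\[
\mathbf Y=(Y_{l_1},\dots,Y_{l_7}):\Sp\to\R^7
\]
is an embedding. In particular the $\Omega_iY$ are independent.

{\it Step 2: independence of the radial factors.} For $l\le N$, the prime $l_i$ divides $\la_l$ only if $l=l_i$ or $l=l_i-1$. It divides $\la_{l_i}$ exactly once, and $\la_{l_i}\la_{l_i-1}=l_i^2(l_i^2-1)$ is not a square. So the squarefree part of $\la_{l_i}$ differs from that of every other $\la_l$, $l\le N$. Square roots of distinct squarefree integers are rationally independent \cite{Bes}. Therefore $\ka_{l_1},\dots,\ka_{l_7}$ are rationally independent modulo the rational span of the other $\ka_l$.

Put $C_l=\la_l\cosh(\ka_l(3-t))$. Then $C_{l_1},\dots,C_{l_7}$ are algebraically independent over the ring generated by the other $C_l$. To see this, expand a polynomial relation in exponentials and take a monomial $\prod C_{l_i}^{n_i}$ of highest degree. No other monomial contributes to the frequencies that are congruent to $\sum n_i\ka_{l_i}$ modulo that span, so its coefficient vanishes.

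{\it Step 3: the kernel comes from vector fields.} Let $Z$ lie in the common kernel, and put $\mathbf Z=(Z_{l_1},\dots,Z_{l_7})$. Then $\int u_Y^ju_Z\,dA=0$ for all $j$ and, by analyticity, for all $t$. By Step 2 we may replace $(C_{l_1},\dots,C_{l_7})$ by an arbitrary vector $\mathbf c\in\R^7$. Separating the terms of degrees $j+1$ and $j$ in $\mathbf c$, and using the linear independence of the other $C_l$, we get
\[
\int(\mathbf c\cdot\mathbf Y)^j(\mathbf c\cdot\mathbf Z)\,dA=0,\qquad
\int(\mathbf c\cdot\mathbf Y)^jZ_l\,dA=0\quad(l\ne l_1,\dots,l_7).
\]
Powers of linear forms span the polynomials, which are locally dense in $C^1(\R^7)$. Since $\mathbf Y$ is an embedding, the second identity gives $Z_l=0$. The first gives $\int\nabla Q(\mathbf Y)\cdot\mathbf Z\,dA=0$ for all $Q\in C^1(\R^7)$.

Choose $Q$ to vanish on $\mathbf Y(\Sp)$, with gradient there equal to the normal part of $\mathbf Z$. It follows that $\mathbf Z$ is tangent. That is, $\mathbf Z=\xi\mathbf Y$ for a smooth vector field $\xi$ on $\Sp$. Arbitrary $Q$ then give $\operatorname{div}\xi=0$.

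{\it Step 4: $\xi$ is a rotation field.} The harmonic $Z_{l_1}=P_{l_1}'(x_3)\,\xi x_3$ vanishes at the poles and on $l_1-1$ circles of latitude. So does each of its azimuthal Fourier components. The associated Legendre function of order $j$ has exactly $l_1-j$ zeros in $(-1,1)$, and that of order zero does not vanish at the poles. Thus only order one occurs, and $Z_{l_1}$ is a combination of $\Omega_1Y_{l_1}$ and $\Omega_2Y_{l_1}$.

After subtracting a rotation field from $\xi$, we may assume that $\xi x_3=0$. Since $\operatorname{div}\xi=0$, we then have $\xi=v(x_3)\Omega_3$ away from the poles. Finally, $\xi Y_{l_2}=-l_2v(x_3)\operatorname{Im}(x_1+\mathrm ix_2)^{l_2}$ belongs to $\Y_{l_2}$ only if $v$ is constant.
\end{proof}

\section{Construction of the Iteration Map}\label{sec:map}

Fix $N$ so large that Lemmas \ref{lem:span} and \ref{lem:rigid} hold, and fix the core given by Lemma \ref{lem:core}. By \eqref{eq:aniso}, for almost every $Y\in\Y'$ the matrix $S(Y)$ is not a multiple of the identity, and so it has a simple eigenvalue. Choose $Y^0\in\Y'$ with this property and with those of Lemmas \ref{lem:span} and \ref{lem:rigid}. All three properties are invariant under rotations. So we may assume that $S(Y^0)$ is diagonal and that $S_{33}(Y^0)$ is a simple eigenvalue.

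Let $t_0$ and $\eta$ be given by Proposition \ref{prop:transport} for $b=b_{Y^0}$. Take the cutoff $\chi$ with $d\chi$ supported in $\Sigma_{t_0}$. Write $u^0=u_{Y^0}$, and fix a nonzero $\vartheta\ge0$ in $C_c^\infty(-\frac12,\frac12)$. The Gram matrix
\begin{equation}\label{eq:gram}
\int\vartheta(t)\,(\Omega_iu^0)(\Omega_ju^0)\,dt\,dA,\qquad1\le i,j\le3,
\end{equation}
is invertible. By Lemma \ref{lem:rigid}, the $\mathsf d$ functionals
\begin{equation}\label{eq:basis}
\Lambda_{Y^0,G_i}(Z),\qquad\int\vartheta(t)\,(\Omega_ju^0)\,u_Z\,dt\,dA
\end{equation}
therefore form a basis of the dual of $\Y$.

A rigidly rotating star must turn about a principal axis of inertia. We reserve two parameters for this condition. Let $\delta_1>0$ be small, let $\delta_0=\delta_1^2$, and let $y$ be as in Theorem \ref{thm:2}. For $\theta\in\R^2$ with $|\theta|\le\delta_1$, put
\[
Y(\theta)=Y^0+\theta_1\Omega_1Y^0+\theta_2\Omega_2Y^0+y .
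\]
The part of $Y(\theta)$ of degree at most $L$ is exactly $y$. By equivariance,
\begin{equation}\label{eq:D}
(S_{13},S_{23})(Y(\theta))=\mathcal D\theta+O(\delta_1^2).
\end{equation}
The matrix $\mathcal D$ is antidiagonal, with entries $\pm(S_{33}-S_{11})(Y^0)$ and $\pm(S_{33}-S_{22})(Y^0)$. So it is invertible.

Let $\K$ be the set of triples $(B',\theta,n)$ such that
\begin{itemize}
\item $B'$ is divergence free, $|B'|_h\le\delta_1$ and $\|B'\|_{C^{k,\beta}(\R^3)}\le K_1$; in $\{r>2\}$ it is curl free and has no multipoles of degree $l\le N$;
\item $|\theta|\le\delta_1$;
\item $n$ is supported in $A$ and $\|n\|_{C^{k-1,\beta}(\R^3)}\le K_2$.
\end{itemize}
{\it The parameters are chosen in the order $\delta_1$, $h$, $K_1$, $R$, $K_2$, $(\ep,\omega)$.} We write $o(1)$ for a quantity that tends to zero as $(\ep,\omega)\to0$, uniformly on $\K$ and in $y$, when the earlier parameters are fixed. We define $\F(B',\theta,n)=(B^\#,\theta^\#,n^\#)$ in five steps.

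\medskip\noindent{\it Step 1: the potential.}
Let $V$ and $\rho$ be given by Lemma \ref{lem:grav} with $\sigma=\ep^2n$. On $A$, define the function $\rt$ by $V^R(\rt)=V$, where $V^R$ is regarded as a function of the radius. Then
\begin{equation}\label{eq:rt}
\|\rt-r\|_{C^{k+1,\beta}(A)}=o(1).
\end{equation}
Put
\[
\tau=t(\rt),\qquad B=B_{Y(\theta)}+B',\qquad X=hB,\qquad W=B\cdot\nabla\rt=X\tau .
\]
By Lemma \ref{lem:kernel} and \eqref{eq:rt}, for small $h$ and then small $(\ep,\omega)$,
\begin{equation}\label{eq:close}
\|X-b_{Y^0}\|_{C^{k,\beta}(\Sigma_2)}+\|\tau-t\|_{C^{k+1,\beta}(\Sigma_2)}\le C\delta_1 .
\end{equation}

\noindent{\it Step 2: the transport.}
The force caused by the cutoff is represented by
\[
\Theta=h\alpha\,\iota_X(d\chi\wedge*d_SP_B),\qquad\|\Theta\|_{C^{k,\beta}(\Sigma_2)}\le Ch .
\]
For small $\delta_1$, Proposition \ref{prop:transport} applies. Denote its output by $(H^{\rm tr},p_0,\psi_0)$, and extend $p_0$ to $\R^3$ by constants.

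\medskip\noindent{\it Step 3: the new field.}
For $c\in\R^{\mathsf d-3}$ and $\mu\in\R^3$, define
\begin{align*}
H^{\rm gr}&=h\big[m(r)(B\cdot\nabla r)\,dr-m(\rt)W\,d\rt\big],\\
H^c&=\sum c_iG_i(\rt^2W,\tau)\,d\tau,\qquad H^\mu=\sum\mu_j\vartheta(t)(\Omega_ju^0)\,dt,\\
H&=H^{\rm tr}+H^{\rm gr}+H^c+H^\mu .
\end{align*}
The term $H^{\rm gr}$ moves the current built into $\LL$ from the spheres to the level sets of $V$. The term $H^\mu$ is artificial. Condition \eqref{eq:solv} is a linear system of $\mathsf d$ equations for $(c,\mu)$. By \eqref{eq:close} and Lemma \ref{lem:kernel}, its matrix differs from that of the basis \eqref{eq:basis} by $O(\delta_1)$. So it has a bounded inverse when $\delta_1$ is small. With the resulting $(c,\mu)$ we set
\[
B^\#=\T H .
\]

\noindent{\it Step 4: the new density.}
Consider the two-form
\begin{equation}\label{eq:J}
\mathcal J=dB^\flat-\LL B+h^{-1}dH .
\end{equation}
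Let $G(W,r)=-m(r)W+h^{-2}\sum c_iG_i(r^2W,t(r))$. Since $d\tau=h^{-1}d\rt$, formula \eqref{eq:L} gives
\[
\mathcal J=\alpha\chi\hat B-\alpha\,d\chi\wedge*d_SP_B+h^{-1}dH^{\rm tr}+d\big(G(W,\rt)\,d\rt\big)+h^{-1}dH^\mu .
\]
We contract with $B$. The first term gives zero. By \eqref{eq:transport}, the next two together give $h^{-2}(dp_0+\psi_0\,d\tau)$. Lemma \ref{lem:Low} applies to the fourth. Adding these contributions, we obtain
\begin{equation}\label{eq:force}
\iota_B\mathcal J=dp_*+\psi\,d\rt+h^{-1}\iota_B\,dH^\mu,
\end{equation}
where
\[
p_*=h^{-2}p_0-Q,\qquad\psi=h^{-3}\psi_0+B\cdot\nabla G-WG_r+Q_r .
\]
Both $dp_*$ and $\psi$ are supported in the interior of $A$, and $p_*=0$ for $r\ge2$. We set
\[
n^\#=-\psi/(V^R)'(\rt),\qquad\text{so that}\quad\psi\,d\rt=-n^\#dV .
\]

\noindent{\it Step 5: the new orientation.}
Let
\[
I_i=\frac{h^2\,(V^R)''(0)}{\ep^2\,\zeta(0)}\int\rho\,x_ix_3\,dx,\qquad i=1,2 .
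\]
We define $\theta^\#$ to be the point of the disc $\{|\theta|\le\delta_1\}$ nearest to $\theta-\mathcal D^{-1}I$.

\section{Existence of a Solution}\label{sec:exist}

\subsection{Bounds in the High Norm}

\begin{lemma}\label{lem:high}
Let $\delta_1$ and then $h$ be small. There is $K_1$, and for each $R\ge4$ there is $K_2$, such that $\F(\K)\subset\K$ for all small $(\ep,\omega)$. Moreover
\begin{equation}\label{eq:small}
|\mu|+|B^\#|_h\le Ch,\qquad\|p_*\|_{k,\beta}+\|\psi\|_{k-1,\beta}\le C_h,
\end{equation}
with constants independent of $R$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:transport}, $\|H^{\rm tr}\|_{C^{k,\beta}(\Sigma_1)}\le Ch$. By \eqref{eq:rt} and the smoothness of $m$, $\|H^{\rm gr}\|_{C^{k,\beta}(A)}=o(1)$. We solve for $(c,\mu)$ separately for these two terms. This splits $H$ into two forms that satisfy \eqref{eq:solv}. The first is supported in $\Sigma_1$ and has norm at most $Ch$. The second is $o(1)$. Proposition \ref{prop:inverse} gives
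\[
|c|+|\mu|+|B^\#|_h\le Ch+o(1),\qquad\|B^\#\|_{k,\beta}\le C_h+o(1).
\]
Here $C$ and $C_h$ do not depend on $K_1$, $R$ or $K_2$, because the first form was estimated using only \eqref{eq:close}. We take $h$ with $2Ch\le\delta_1$, and we put $K_1=C_h+1$.

Now $\|B\|_{k,\beta}$ is bounded in terms of $h$ alone. The formulas for $p_*$ and $\psi$, together with \eqref{eq:rt}, give the second part of \eqref{eq:small}. Finally, $(V^R)'$ is smooth and nonzero on a neighborhood of $[r_0,2]$. So $\|n^\#\|_{k-1,\beta}$ is bounded by a constant that depends only on $h$ and $R$. We take this constant as $K_2$.
\end{proof}

\subsection{Continuity in the Low Norm}

\begin{lemma}\label{lem:fixed}
Under the conditions of Lemma \ref{lem:high}, $\F$ has a fixed point in $\K$.
\end{lemma}
\begin{proof}
Give $\K$ the topology of uniform convergence. It is nonempty and convex. It is compact by the Arzel\`a--Ascoli theorem, since the components of $B'$ are harmonic and decay in $\{r>2\}$.

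Take a convergent sequence in $\K$. By interpolation and Lemma \ref{lem:grav}, $B$ converges in $C^{k,\beta'}$ and $\rt$ converges in $C^{k+1,\beta'}$ for $\beta'<\beta$. The last assertion of Proposition \ref{prop:transport} shows that $H^{\rm tr}$ and $\psi_0$ converge uniformly. Hence so do $c$, $\mu$, $H$, $n^\#$ and $\theta^\#$, each to the value associated with the limit. By \eqref{eq:Th}, $B^\#$ converges in $L^2$, and therefore uniformly, by the compactness of $\K$. So $\F$ is continuous, and Schauder's fixed point theorem \cite[Theorem 11.1]{GT} applies.
\end{proof}

\subsection{Balance of Force and Torque}
At a fixed point we have $\LL B=\LL B'=h^{-1}dH$. So $\mathcal J=dB^\flat$ by \eqref{eq:J}, and \eqref{eq:force} becomes
\begin{equation}\label{eq:fixed}
\iota_B\,dB^\flat=dp_*+\psi\,d\rt+h^{-1}\iota_B\,dH^\mu,\qquad\psi\,d\rt=-n\,dV .
\end{equation}
The Lorentz force is the divergence of $B\otimes B-\frac12|B|^2\mathrm{Id}$, and $B=O(r^{-3})$. Hence, for every affine divergence-free vector field $\xi$,
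\begin{equation}\label{eq:virial}
\int\big((\nabla\times B)\times B\big)\cdot\xi\,dx=-\sum_{i,j}\int B_iB_j\,\pa_i\xi_j\,dx .
\end{equation}
In particular, it exerts no net force and no net torque.

\begin{lemma}\label{lem:axis}
If $\delta_1$ and then $h$ are small, $R$ is large, and $(\ep,\omega)$ is small, then every fixed point satisfies $\int\rho\,x_ix_3\,dx=0$ for $i=1,2$.
\end{lemma}
\begin{proof}
On $A$ we have
\[
\zeta(r/R)=\zeta(0)\big(1+O(R^{-2})\big),\qquad(V^R)'(r)=(V^R)''(0)\,r\big(1+O(R^{-2})\big).
\]
Since $n=-\psi/(V^R)'(\rt)$, it follows from \eqref{eq:inertia}, \eqref{eq:rt} and \eqref{eq:small} that
\[
\Big|I_i+h^2\int\psi\,\frac{x_ix_3}r\,dx\Big|\le C_hR^{-2}+o(1).
\]
Now evaluate \eqref{eq:fixed} on $\xi=x_3\mathbf e_i+x_i\mathbf e_3$, integrate, and use \eqref{eq:virial}. This gives
\[
-2h^2\int B_iB_3\,dx=2h^2\int\psi\,\frac{x_ix_3}r\,dx+\int dH^\mu(X,h\xi)\,r^2\,dt\,dA+o(1).
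\]
The field $h\xi$ is bounded in the product metric, so the last integral is $O(|\mu|)=O(h)$. Also $h\|B'\|_{L^2}\le Ch$ by \eqref{eq:small}. By Lemma \ref{lem:kernel}, therefore, $h^2\int B_iB_3\,dx-S_{i3}(Y(\theta))$ tends to zero uniformly as $h\to0$. With \eqref{eq:D} we conclude that, for small $h$,
\[
|\theta-\mathcal D^{-1}I|\le C\delta_1^2+C_hR^{-2}+o(1)<\delta_1 .
\]
Thus the projection in Step 5 has no effect, and $\theta=\theta^\#$ means that $I=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:2}]
Fix $\delta_1$, $h$ and $K_1$, and then $R_0$, so that Lemmas \ref{lem:high}--\ref{lem:axis} hold for $R\ge R_0$. Take a fixed point, and put $\sigma=\ep^2n$, $p_1=\ep^2p_*$ and $p=F_R(V)+p_1$. By \eqref{eq:fixed},
\begin{equation}\label{eq:total}
dp=\rho\,dV+\ep^2\iota_B\,dB^\flat-\ep^2h^{-1}\iota_B\,dH^\mu\qquad\text{in }\R^3 .
\end{equation}

We evaluate \eqref{eq:total} on $\Omega_i$ and integrate. The pressure, the Lorentz force and the self-gravitation exert no torque. The force $\rho a$ exerts none because $\int\rho x\,dx=0$. The centrifugal force exerts none by Lemma \ref{lem:axis}. What remains is
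\begin{align*}
0&=\int dH^\mu\wedge\iota_{\Omega_i}\hat B=\int H^\mu\wedge d\,\iota_{\Omega_i}\hat B\\
&=\sum_j\mu_j\int\vartheta(t)\,(\Omega_ju^0)\,\Omega_i(r^2B\cdot\nabla r)\,dt\,dA .
\end{align*}
Here we used that $d\,\iota_{\Omega_i}\hat B$ is the Lie derivative of the closed form $\hat B$. By \eqref{eq:close}, the matrix of this system is within $O(\delta_1)$ of the invertible matrix \eqref{eq:gram}. Since $\delta_1$ is small, $\mu=0$. So \eqref{eq:fixed} is \eqref{eq:adm}.

Next we evaluate \eqref{eq:total} on constant vectors and integrate. The net centrifugal force vanishes because $\int\rho x\,dx=0$. We are left with $a\int\rho\,dx=0$, so $a=0$.

The statements about supports hold by construction, and on $D_{r_0}$ we have $\sigma=0$ and $dp_1=0$. The bounds \eqref{eq:bounds} follow from Lemma \ref{lem:high}. In $\{r>2\}$, the field $B=B_{Y(\theta)}+B'$ is a decaying vacuum field, bounded independently of $R$. By Lemma \ref{lem:kernel} and the definition of $\K$, its part of degree at most $L$ is $-\nabla\sum_{l\le L}l\,r^{-l-1}y_l$. This gives \eqref{eq:ext2}.
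\end{proof}

\end{document}
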